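\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\bo}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}

\title{Realizing automorphism groups of hyperbolic groups by homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

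\begin{abstract}
Let $G$ be a torsion-free word hyperbolic group. We show that the whole group $\Out(G)$ may be realized as a group of homeomorphisms of a compact classifying space of $G$. If $K$ is any finite $K(G,1)$ and $Q$ is the Hilbert cube, the map $\Homeo(K\times Q)\to\Out(G)$ has a section. This applies in particular to $\Out(F_n)$.

When $G$ is one-ended, we use the JSJ splitting to realize a finite index subgroup of $\Out(G)$ on a compact aspherical manifold with boundary. On the other hand, there are groups with a finite classifying space whose outer automorphism group cannot be realized on any compact ANR.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $K$ be a compact connected space with fundamental group $G$. A subgroup $\Phi\subset\Out(G)$ is \emph{realized on $K$} if the natural map $\Homeo(K)\to\Out(G)$ has a section over $\Phi$. The model case is the action of $GL(n,\Z)$ on the torus.

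When $G$ is a torsion-free hyperbolic group, individual automorphisms are usually easy to see as homeomorphisms. For instance, the description of $\Out(G)$ given by Levitt \cite{Lev} for $G$ one-ended is modelled on homeomorphisms of a complex made of surfaces, annuli, and rigid pieces. Finite subgroups may also be realized, on a surface \cite{Ker} or a graph \cite{Cul} in the classical cases, and on the quotient of a Rips complex in general.

Realizing all of $\Out(G)$ is another matter. For a closed surface this was asked by Thurston. The answer is negative, both for diffeomorphisms (Morita \cite{Mor}) and for homeomorphisms (Markovic \cite{Mar}, see also \cite{MS,CS} and the survey \cite{MT}). The standard substitute goes back to Cheeger and Gromov \cite{Gro}. The group $\Aut(G)$ acts on the space of triples of distinct points of $\bo G$, and the action of $G$ on this space is proper and cocompact, so $\Out(G)$ acts on the compact quotient. But this quotient has the wrong homotopy type. It is the unit tangent bundle if $G$ is a surface group (and triples are positively oriented), and a Cantor set if $G$ is free.

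We show that the homotopy type can be corrected without losing compactness or the action. Let us explain how when $G=F_n$. A triple of points of the Cantor set $\bo G$ takes a decision about every partition $\bo G=A\sqcup A^*$ into two clopen sets: it chooses the side containing at least two of the three points. Any two chosen sides meet. Consider now all systems of decisions with this property. We also let a decision pass gradually from $A$ to $A^*$, provided both outcomes are compatible with all other decisions. This defines a compact contractible space, on which every homeomorphism of $\bo G$ acts. Some systems are dictatorial, in that they always choose the side containing a given $\xi\in\bo G$. Once these are removed, the space is still contractible, and the action of $G$ has become proper and cocompact.

This works for every hyperbolic group. We denote by $Q$ the Hilbert cube.

\begin{thm}\label{main}
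Let $G$ be a torsion-free hyperbolic group, and let $K$ be a finite aspherical complex with fundamental group $G$. The map $\Homeo(K\times Q)\to\Out(G)$ has a section.
\end{thm}

For instance, $\Out(F_n)$ is realized on the product of a rose with $Q$. Compactness is the whole difficulty here, since it is easy to realize $\Out(G)$ on an infinite $K(G,1)$. If $G$ is not cyclic, fibrations with fiber a $K(G,1)$ are classified by their monodromy in $\Out(G)$, and we get:

\begin{cor}
Let $G$ and $K$ be as above, with $G$ not cyclic. Every fibration over a connected CW complex, with fiber homotopy equivalent to $K$, is fiber homotopy equivalent to a flat bundle with fiber $K\times Q$.
\end{cor}

Theorem \ref{main} comes from a statement which is not specific to automorphisms. It allows torsion, and it also applies to the abstract commensurator of $G$.

\begin{thm}\label{model}
Let $G$ be a non-elementary hyperbolic group, and let $\Gamma$ be a group of homeomorphisms of $\bo G$ containing those induced by $G$. Assume that $\Gamma$ is countable, or that $G$ is one-ended. Then $\Gamma$ acts on a contractible locally compact ANR $Y$, in such a way that the resulting action of $G$ is proper and cocompact.
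\end{thm}

The space $Y$ is infinite-dimensional. For one-ended groups we also give a finite-dimensional construction.

\begin{thm}\label{manifold}
Let $G$ be a torsion-free one-ended hyperbolic group. There is a compact aspherical topological manifold with boundary $N$, with fundamental group $G$, on which a finite index subgroup of $\Out(G)$ is realized.
\end{thm}

This subgroup is then also realized on the closed manifold $\bo(N\times D^3)$, whose fundamental group is $G$.

The proof of Theorem \ref{manifold} uses Bowditch's JSJ splitting \cite{Bow}. Surface vertices are treated in section 4, by means of semi-algebraic geometry. They cannot be glued along circles which are fixed pointwise. Indeed, as explained in \cite{Lev}, $\Out(G)$ is in general only a central quotient of a product of mapping class groups of surfaces with boundary and an abelian group (up to finite index), so that certain products of boundary twists have to act trivially. This is dealt with in section 5. In section 6 we thicken the resulting space into a manifold. We have not been able to prove Theorem \ref{manifold} for groups with infinitely many ends. In particular, we do not know whether $\Out(F_n)$ is realized on a finite-dimensional compact ANR for all $n$.

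Finally, we show that Theorem \ref{main} is not a formal property of classifying spaces (see section 7).

\begin{thm}\label{obstruction}
Let $P$ be a finitely presented group, and $G=P*\Z$. If $\Out(G)$ is realized on a compact ANR with fundamental group $G$, then $P$ has solvable word problem.
\end{thm}

There are groups $P$ with unsolvable word problem and a finite aspherical presentation \cite{CM}. Theorem \ref{main} therefore fails for some finite aspherical $2$-complexes $K$.

\section{Majority rules}

\subsection*{Generalities}

All spaces are separable and metrizable. We write ANR (resp.\ AR) for absolute neighborhood retract (resp.\ absolute retract), and ENR for a locally compact finite-dimensional ANR. Being an ANR is a local property. See \cite{Sak} for the standard facts about these spaces.

A closed subset $D$ of a locally compact space $W$ is a \emph{$Z$-set} if there is a homotopy $H_t:W\to W$ such that $H_0$ is the identity and $H_t(W)\cap D=\emptyset$ for $t>0$. The inclusion $W\setminus D\to W$ is then a homotopy equivalence. If $W\setminus D$ is an ANR, then so is $W$, by Hanner's domination criterion. For closed subsets of an ANR, being a $Z$-set is a local property \cite{Tor}.

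If $G$ has trivial center, we identify it with the group of inner automorphisms. Let $\Gamma\subset\Aut(G)$ be the preimage of $\Phi\subset\Out(G)$. Realizing $\Phi$ on an ANR $K$ is the same as extending the action of $G$ on the universal cover of $K$ to an action of $\Gamma$.

In the rest of this section, $G$ is a non-elementary hyperbolic group and $B=\bo G$ is equipped with a visual metric $d$. The space $B$ is compact and has no isolated point. We use two standard properties of the action.

$\bullet$ \emph{Convergence.} Every sequence of distinct elements of $G$ has a subsequence which converges to a constant, uniformly on compact subsets of $B\setminus\{b\}$, for some $b\in B$.

$\bullet$ \emph{Expansion} (in the sense of Sullivan \cite{Sul}). For every $\xi\in B$, there is $h\in G$ such that $d(hx,hy)\ge2d(x,y)$ for all $x,y$ near $\xi$. Indeed, if $h^{-1}$ is the $n$-th vertex on a geodesic ray from $1$ to $\xi$, then $h$ lowers Gromov products of points near $\xi$ by $n$, up to a bounded error.

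\subsection*{A criterion for cocompactness}

Let $\Gamma$ be a group acting on $B$ by homeomorphisms, with a homomorphism $G\to\Gamma$ inducing the usual action. Suppose that $\Gamma$ also acts on a compact space $Z$.

A \emph{majority rule} on $Z$ consists of a $\Gamma$-invariant family $\A$ of nonempty closed subsets of $B$, and closed subsets $Z_A\subset Z$ for $A\in\A$, with $\gamma Z_A=Z_{\gamma A}$ for $\gamma\in\Gamma$. We require:

\begin{enumerate}
\item[(M1)] If $A\cap A'=\emptyset$, then $Z_A\cap Z_{A'}=\emptyset$.
\item[(M2)] Given $\xi\in B$ and a neighborhood $U$ of $\xi$, there exist $A,A'\in\A$ with $A\subset U$, $\xi\notin A'$, and $Z=Z_A\cup Z_{A'}$.
\end{enumerate}

We say that $A$ is \emph{heavy at $z$} if $z\in Z_A$. Any two sets which are heavy at $z$ meet. We define
$$\delta(z)=\inf\{\diam A\mid A\text{ is heavy at }z\},\qquad Y=\{z\in Z\mid\delta(z)>0\}.$$
The set $Y$ is $\Gamma$-invariant, because homeomorphisms of $B$ are uniformly continuous.

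\begin{prop}\label{criterion}
The set $Y$ is open, and $\delta$ has a positive lower bound on a neighborhood of any compact subset of $Y$. The action of $G$ on $Y$ is proper and cocompact.
\end{prop}

\begin{proof}
Let $z\in Y$. For each $\xi\in B$, apply (M2) with $\diam U<\delta(z)$. We get a set $A'_\xi$ which misses $\xi$ and is heavy at all points of the neighborhood $Z\setminus Z_A$ of $z$. Finitely many of the open sets $B\setminus A'_\xi$ cover $B$. Let $\eps$ be a Lebesgue number for this cover. A set of diameter $<\eps$ is disjoint from one of these $A'_\xi$, so $\delta\ge\eps$ near $z$. This proves the first assertion.

Suppose that the action is not proper. There are a compact set $D\subset Y$ and distinct elements $g_n$ with $g_nD\cap D\ne\emptyset$. We may assume that $g_n$ converges to a constant away from some $b\in B$. Let $\eps>0$ be a lower bound for $\delta$ on $D$, and apply (M2) at $b$ with $\diam U<\eps$. Then $D\subset Z_{A'}$ with $b\notin A'$. The set $g_nA'$ is heavy at all points of $g_nD$, and its diameter goes to $0$. This is a contradiction.

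We next check that, for $\eps>0$, the closure of $\{\delta\ge\eps\}$ in $Z$ is contained in $Y$. If $\delta(z)=0$, there is a sequence of sets, heavy at $z$, which shrink to a point $\xi$. Every set which is heavy at $z$ meets all of them, hence contains $\xi$. Apply (M2) at $\xi$ with $\diam U<\eps$. Then $Z\setminus Z_{A'}$ is a neighborhood of $z$ on which $\delta<\eps$, as required.

It now suffices to find $c>0$ such that every $G$-orbit in $Y$ meets $\{\delta\ge c\}$. By expansion, there are $r>0$ and a finite set $S\subset G$ such that every ball of radius $2r$ in $B$ is expanded by a factor $\ge2$ by some element of $S$. Choose $c\in(0,r)$ so that $d(x,y)\ge r$ implies $d(hx,hy)\ge c$ for all $h\in S$.

Suppose $0<\delta(z)<c$. Fix a set $A_0$ of diameter $<r$ which is heavy at $z$, and a point $\xi\in A_0$. Let $h\in S$ expand the ball of radius $2r$ around $\xi$. Any set $A$ which is heavy at $z$ meets $A_0$. If $\diam A<r$, then $A$ is contained in the ball and $\diam hA\ge2\delta(z)$. Otherwise $\diam hA\ge c$. Thus $\delta(hz)\ge\min(2\delta(z),c)$, and we reach $\{\delta\ge c\}$ in finitely many steps.
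\end{proof}

\section{Realizing $\Out(G)$}

In this section we prove Theorems \ref{model} and \ref{main}. We need a majority rule for which $Y$ is contractible, and this will come from a median operation on $Z$.

\subsection*{Countable groups}

Assume that $\Gamma$ is countable. For $A\subset B$, let $A^*$ be the closure of $B\setminus A$. On the regular closed sets (closures of open sets), the map $A\mapsto A^*$ is an involution reversing inclusions. Fix a countable family $\A$ of regular closed sets, different from $\emptyset$ and $B$, which is invariant under $\Gamma$ and under $A\mapsto A^*$, and contains a basis of neighborhoods of every point.

Let $Z\subset[0,1]^\A$ consist of all $x=(x_A)$ such that
\begin{equation}\label{defZ}
x_A+x_{A^*}=1\ \text{ for all }A,\qquad\text{and}\qquad x_C=0\ \text{ or }\ x_A=1\ \text{ whenever }C\subsetneq A.
\end{equation}
This is a compact space on which $\Gamma$ acts. It is a version of Sageev's cube complex \cite{Sag}, completed in the product topology.

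Let $Z_A=\{x\in Z\mid x_A=1\}$. If $A\cap A'=\emptyset$, then $A\subset A'^*$. Whether the inclusion is strict or not, (\ref{defZ}) prevents $x_A=x_{A'}=1$. This is (M1). Given $\xi$ and $U$, choose neighborhoods $C\subsetneq A\subset U$ of $\xi$ in $\A$. Then $\xi\notin C^*$ and $Z=Z_A\cup Z_{C^*}$, so (M2) holds.

We define $\med(x,y,z)$ by taking the median in each coordinate. The set $Z$ is stable under this continuous operation. Indeed, the median commutes with $t\mapsto1-t$, and for $C\subsetneq A$ two of the three points satisfy the same alternative in (\ref{defZ}). Note that a set which is heavy at $\med(x,y,z)$ is heavy at $x$ or at $y$, so that
\begin{equation}\label{convex}
x,y\in Y,\ z\in Z\quad\Longrightarrow\quad\med(x,y,z)\in Y.
\end{equation}

By Baire's theorem, there are three distinct points $\xi_1,\xi_2,\xi_3\in B$ lying on the frontier of no $A\in\A$. Each $\xi_i$ defines a point of $Z$, with $x_A=1$ if $\xi_i\in A$ and $x_A=0$ otherwise. Let $o$ be the median of these three points. Its coordinates are $0$ or $1$. It belongs to $Y$, since a set which is heavy at $o$ contains two of the $\xi_i$'s.

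\begin{lem}\label{AR}
The space $Z$ is an AR.
\end{lem}

\begin{proof}
Let $\A_0=\{A\in\A\mid o_A=0\}$. It contains exactly one set from each pair $\{A,A^*\}$. By (\ref{defZ}), any $C\in\A$ which is contained in an element of $\A_0$ belongs to $\A_0$.

We first show that $Z$ is connected. If $F\subset\A$ is finite and invariant under $A\mapsto A^*$, let $Z(F)\subset[0,1]^F$ be defined by the conditions (\ref{defZ}) involving only elements of $F$. Given $x\in Z(F)$, different from the restriction of $o$, choose $A\in F\cap\A_0$ with $x_A>0$, minimal for inclusion. Then $x_C=0$ for all $C\in F$ with $C\subsetneq A$. We may therefore decrease $x_A$ to $0$, and increase $x_{A^*}$ accordingly, without leaving $Z(F)$. Iterating, we see that $Z(F)$ is connected. So is $Z$, as a decreasing intersection of compact connected sets $Z(F)\times[0,1]^{\A\setminus F}$.

For $x,y\in Z$, the image of the map $z\mapsto\med(x,y,z)$ is a connected subset of $Z$ containing $x$ and $y$. It lies in every product of intervals which contains $x$ and $y$. Thus $Z$ is locally connected.

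We conclude by a classical argument from the theory of topological convexity (see \cite{vdV}). By Wojdys\l awski's theorem \cite{Woj}, the space $2^Z$ of nonempty compact subsets of the locally connected continuum $Z$ is an AR. View $Z$ as a subset of $[0,1]^{\A_0}$. Then $\med(x,y,o)$ is the coordinatewise minimum of $x$ and $y$. Being closed, $Z$ contains the coordinatewise minimum of each of its nonempty compact subsets. This defines a continuous retraction of $2^Z$ onto the set of singletons, which is a copy of $Z$.
\end{proof}

Being open in $Z$, the space $Y$ is a locally compact ANR. Let $c_t$ be a contraction of $Z$, with $c_0$ the identity and $c_1\equiv o$. By (\ref{convex}), the formula
$$y\mapsto\med(y,o,c_t(y))$$
defines a contraction of $Y$ within itself. Together with Proposition \ref{criterion}, this proves Theorem \ref{model} for $\Gamma$ countable.

\subsection*{Connected boundaries}

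Now suppose that $G$ is one-ended, so that $B$ is connected, and let $\Gamma=\Homeo(B)$. In this case there is a canonical choice for $Z$, namely de Groot's \emph{superextension} of $B$. Let $\A$ consist of all nonempty closed subsets of $B$. A point of $Z$ is a maximal family $m\subset\A$ of pairwise intersecting sets. The sets $Z_A=\{m\mid A\in m\}$ form a subbasis for the closed sets of $Z$. By a theorem of van Mill \cite{vM}, the superextension of a nondegenerate metrizable continuum is homeomorphic to $Q$.

Axiom (M1) is clear. If $A\cup A'=B$, then every $m$ contains $A$ or $A'$. Otherwise, by maximality, $m$ would contain a set disjoint from $A$ and a set disjoint from $A'$, and these two sets would be disjoint. This gives (M2).

Let $\med(m_1,m_2,m_3)$ consist of the sets belonging to at least two of the $m_i$'s. These sets meet pairwise. If $A$ belongs neither to $m_1$ nor to $m_2$, say, it is disjoint from some $A_1\cup A_2$ with $A_i\in m_i$, and $A_1\cup A_2\in m_1\cap m_2$. Thus the median is a point of $Z$. It is a continuous operation, because the preimage of each $Z_A$ is closed, and it satisfies (\ref{convex}). We define $o$ from three distinct points of $B$, and we conclude as before. This completes the proof of Theorem \ref{model}.

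\subsection*{Proof of Theorem \ref{main}}

It suffices to realize $\Out(G)$ on some compact aspherical ANR $K'$ with fundamental group $G$. Indeed, $K'\times Q$ is a compact $Q$-manifold by a theorem of Edwards. By Chapman's theorems, it is homeomorphic to $K''\times Q$ for some finite complex $K''$, and a simple homotopy equivalence $K''\to K$ becomes homotopic to a homeomorphism after crossing with $Q$ (see \cite{Cha} for these results). Every homotopy equivalence $K''\to K$ is simple, since the Whitehead group of $G$ is trivial \cite{BLR}.

If $G$ is trivial or infinite cyclic, we take a point or a circle for $K'$. Otherwise we apply Theorem \ref{model} to the image of $\Aut(G)$ in $\Homeo(\bo G)$. The action of $G$ on $Y$ is free because $G$ is torsion-free, and we let $K'=Y/G$. \qed

\section{Surface groups}

We now turn to Theorem \ref{manifold}. In this section we apply Proposition \ref{criterion} to a finite-dimensional space $Z$.

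\subsection*{Compactifying semi-algebraic sets}

All semi-algebraic sets and maps are understood to be defined over the field of real algebraic numbers, so there are only countably many of them. We refer to \cite{BCR} for their basic properties.

Let $C$ be a locally compact semi-algebraic set, and let $\F$ be the set of bounded continuous semi-algebraic functions on $C$. These functions embed $C$ into $\R^\F$, and we denote by $\overline C$ the closure of the image. It is a compact metrizable space containing $C$ as a dense open subset. This is a form of the real spectrum compactification. It was applied to Teichm\"uller space by Brumfiel \cite{Bru}; see \cite{BIPP,Jae} for later developments.

Every continuous semi-algebraic map $C\to C'$ extends to $\overline C\to\overline{C'}$. Disjoint closed semi-algebraic subsets $C_1,C_2\subset C$ have disjoint closures in $\overline C$, as shown by the function $d(x,C_1)/(d(x,C_1)+d(x,C_2))$. The closure of $C_1$ in $\overline C$ is the compactification $\overline{C_1}$, by the semi-algebraic Tietze theorem \cite[section 2.6]{BCR}.

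\begin{lem}\label{Zset}
The space $\overline C$ is an ENR, and $\overline C\setminus C$ is a $Z$-set.
\end{lem}

\begin{proof}
Fix a metric on $\overline C$, and $\eps>0$. There are an embedding $f:C\to\R^m$ with coordinates in $\F$, and $\eta>0$, such that $|f(x)-f(y)|\le\eta$ implies $d(x,y)\le\eps$. Triangulate the closure of $f(C)$ semi-algebraically, with simplices of diameter $\le\eta$, so that $C\simeq f(C)$ is a union of open simplices.

A point $x\in C$ may be written $\sum_{i=0}^j t_ib_i$, where $t_i>0$ and the $b_i$'s are the barycenters of a flag of open simplices $\sigma_0<\dots<\sigma_j$ with $x\in\sigma_j$. Define $r(x)$ by deleting the terms with $b_i\notin C$ and normalizing the others. The last term is never deleted. We get a continuous semi-algebraic retraction of $C$ onto a compact polyhedron $L\subset C$, and the segment from $x$ to $r(x)$ stays in $\sigma_j$. Thus $r$ is homotopic to the identity of $C$, with tracks of diameter $\le\eps$. It extends to a map $r:\overline C\to L$ moving points by at most $\eps$. Since $\eps$ is arbitrary, this shows $\dim\overline C\le\dim C$.

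Choose such maps $r_n:\overline C\to L_n$ inductively, with $\eps_n\le2^{-n}$. If $\eps_{n+1}$ is small enough, $r_n$ and $r_n\circ r_{n+1}$ are so close that they are homotopic in the polyhedron $L_n$, with tracks of diameter $\le2^{-n}$. The maps $r_n\circ r_{n+1}$ and $r_{n+1}$ are homotopic in $C$ with the same bound. Concatenating all these homotopies, we obtain $H_t:\overline C\to\overline C$ with $H_0$ the identity and $H_t(\overline C)\subset C$ for $t>0$. As $C$ is an ANR, the lemma follows.
\end{proof}

\subsection*{Closed surfaces}

\begin{prop}\label{closed}
Let $\Lambda$ be the fundamental group of a closed hyperbolic surface, orientable or not. Then $\Aut(\Lambda)$ acts on a contractible ENR $Y$, with $\Lambda$ acting properly and cocompactly.

Furthermore, one can associate to every nontrivial finitely generated subgroup $H\subset\Lambda$ a closed contractible ENR $Y_H\subset Y$ on which $H$ acts cocompactly, so that $\alpha Y_H=Y_{\alpha(H)}$ for $\alpha\in\Aut(\Lambda)$, and $Y_H\subset Y_{H'}$ if $H\subset H'$.
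\end{prop}

\begin{proof}
We use the disc model of $\HH^2$, with center $0$ and boundary $S^1$. The discrete faithful representations form an open and closed subset of $\Hom(\Lambda,\Isom(\HH^2))$, hence a semi-algebraic set. Each such representation $\rho$ determines an equivariant homeomorphism $f_\rho$ from the circle $B=\bo\Lambda$ to $S^1$. Call $\xi\in B$ \emph{rational} if it is the attracting fixed point of an element of $\Lambda$. Rational points are dense. If $\xi$ is rational, $f_\rho(\xi)$ is a continuous semi-algebraic function of $\rho$.

Orient $B$ and fix a rational point $\xi_0$. Let $C$ be the set of discrete faithful $\rho$ such that $f_\rho$ preserves orientation and $f_\rho(\xi_0)=1$. It is a locally compact semi-algebraic set. Every discrete faithful representation is conjugate into $C$ by a unique element of $O(2)$. A point of $C$ is thus a marked hyperbolic structure together with a point of the universal cover. In other words, $C$ is an $\HH^2$-bundle over Teichm\"uller space, and it is contractible. An automorphism $\alpha$ acts on $C$ by sending $\rho$ to the normalized conjugate of $\rho\circ\alpha^{-1}$. This action is by semi-algebraic homeomorphisms, so it extends to $Z=\overline C$.

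Let $\A$ be the family of closed arcs of $B$ with two distinct rational endpoints. For $A\in\A$, let $C_A$ be the set of $\rho\in C$ such that $f_\rho(A)$ has length $\ge\pi$. It is closed and semi-algebraic, and $\alpha C_A=C_{\alpha A}$. Let $Z_A$ be its closure in $Z$. If $A$ and $A'$ are disjoint, then so are $C_A$ and $C_{A'}$, hence also $Z_A$ and $Z_{A'}$. If $A$ and $A'$ are the two arcs with given endpoints, then $Z=Z_A\cup Z_{A'}$. We therefore have a majority rule.

Let $Y$ be the open set given by Proposition \ref{criterion}. It contains $C$, because each $f_\rho$ is uniformly continuous. By Lemma \ref{Zset}, it is an ENR homotopy equivalent to $C$. This proves the first assertion.

A nontrivial finitely generated subgroup $H\subset\Lambda$ is quasiconvex. Let $\bo H\subset B$ be its limit set. Let $C_H$ be the set of $\rho\in C$ such that $0$ belongs to the convex hull of $f_\rho(\bo H)$. Nearest point projection in each fiber of $C$ shows that $C_H$ is a deformation retract of $C$, so it is contractible. We define $Y_H$ as the closure of $C_H$ in $Y$. Equivariance and monotonicity are clear.

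The components of $B\setminus\bo H$, which we call gaps, have rational endpoints. We have $\rho\in C_H$ if and only if the image of every gap by $f_\rho$ has length $\le\pi$. Let $O\subset Y$ be an open set on which $\delta\ge\eps>0$. For $\rho\in O\cap C$, the condition is automatically satisfied by gaps of diameter $<\eps$, that is by all gaps but finitely many. Thus $C_H\cap O=C'\cap O$ for some closed semi-algebraic set $C'\subset C$, and $Y_H\cap O=\overline{C'}\cap O$. Applying Lemma \ref{Zset} to $C'$, we see that $Y_H$ is an ENR in which $Y_H\setminus C_H$ is a $Z$-set. In particular, it is contractible.

Finally, let $D\subset Y$ be a compact set with $\Lambda D=Y$, and take $O$ as above containing $D$. If $gY_H$ meets $D$, there is $\rho\in O\cap C$ such that the convex hull of $f_\rho(g\bo H)$ contains $0$. Every arc of $\A$ containing $g\bo H$ is heavy at $\rho$, so it has diameter $\ge\eps$. This gives a positive lower bound for $\diam(g\bo H)$. Some geodesic of $\Lambda$ with endpoints in $g\bo H$ then passes within a bounded distance of $1$, and so does the coset $gH$ by quasiconvexity. It follows that $g$ belongs to one of finitely many cosets $g_iH$. The $H$-translates of the compact sets $g_i^{-1}D$ therefore cover $Y_H$.
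\end{proof}

\subsection*{Surfaces with boundary}

Let $\Sigma$ be a compact hyperbolic surface with nonempty geodesic boundary, and $H=\pi_1(\Sigma)$. Let $\PP$ be the set of \emph{peripheral subgroups}, that is stabilizers of boundary lines of the universal cover $\widetilde\Sigma\subset\HH^2$. Let $\Aut(H,\PP)$ be the group of automorphisms of $H$ preserving $\PP$.

\begin{cor}\label{bordered}
The group $\Aut(H,\PP)$ acts on a contractible ENR $Y_H$, with $H$ acting properly and cocompactly. There is an equivariant family of closed contractible ENRs $Y_P\subset Y_H$, for $P\in\PP$, such that $P$ acts cocompactly on $Y_P$.
\end{cor}

\begin{proof}
The reflections $\sigma_P$ in the boundary lines of $\widetilde\Sigma$ generate a group $W$ which is the free product of the groups $\langle\sigma_P\rangle$. Together with $H$, they generate $W\rtimes H$. The fundamental group $\Lambda$ of the double of $\Sigma$ is the kernel of the map $W\rtimes H\to\Z/2$ which is trivial on $H$ and nontrivial on each $\sigma_P$.

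Any $\alpha\in\Aut(H,\PP)$ extends to $W\rtimes H$ by $\sigma_P\mapsto\sigma_{\alpha(P)}$. This defines a homomorphism $\Aut(H,\PP)\to\Aut(\Lambda)$, which sends conjugation by $h\in H$ to conjugation by $h$. We now apply Proposition \ref{closed}.
\end{proof}

\section{Groups with one end}

In this section $G$ is a torsion-free one-ended hyperbolic group. We prove:

\begin{prop}\label{ENR}
A finite index subgroup of $\Out(G)$ is realized on a compact aspherical ENR with fundamental group $G$.
\end{prop}

\subsection*{The JSJ tree}

By Proposition \ref{closed}, we may assume that $G$ is not a closed surface group. We may also assume that $\Out(G)$ is infinite.

Let $T$ be the Bass--Serre tree of the JSJ splitting of \cite{Bow}. The action of $G$ on $T$ extends to $\Aut(G)$. Edge stabilizers $G_e$ are infinite cyclic. As in \cite[section 5]{Lev}, vertices are of three types.
\begin{enumerate}
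\item[1.] At a \emph{cyclic} vertex, the stabilizer $G_v$ is infinite cyclic.
\item[2.] At a \emph{surface} vertex, $G_v$ is the fundamental group of a compact hyperbolic surface with boundary, and the stabilizers of incident edges are the peripheral subgroups.
\item[3.] At a \emph{rigid} vertex, $G_v$ is a non-elementary quasiconvex subgroup.
\end{enumerate}
Exactly one endpoint of each edge is cyclic. Cyclic vertices have finite valence in $T$.

Let $\Phi\subset\Out(G)$ be the finite index subgroup called $\Out_2(G)$ in \cite[Theorem 5.1]{Lev}. It acts trivially on $T/G$, and its image in $\Out(G_v)$ is trivial if $v$ is cyclic or rigid. Let $\Gamma\subset\Aut(G)$ be its preimage. We write $\Gamma_v$, $\Gamma_e$ for the stabilizers of vertices and edges of $T$ in $\Gamma$.

We shall associate to each vertex or edge $x$ of $T$ a contractible ENR $Y_x$ with an action of $\Gamma_x$, such that $G_x$ acts properly and cocompactly. We also need a $\Gamma_e$-equivariant map $Y_e\to Y_v$ whenever $v$ is an endpoint of $e$. It is enough to make these choices for representatives of the $\Gamma$-orbits, and to transport them by $\Gamma$. The space $Y_e$ is defined by looking at the non-cyclic endpoint $v$ of $e$.

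If $v$ is a surface vertex, $\Gamma_v$ maps to $\Aut(G_v,\PP)$. We take for $Y_e\subset Y_v$ the spaces provided by Corollary \ref{bordered}.

If $v$ is rigid, $\Gamma_v$ acts on $G_v$ by inner automorphisms. As $G_v$ has trivial center, this gives a retraction $\Gamma_v\to G_v$. Let $Y_v$ be the universal cover of a finite $K(G_v,1)$, with $\Gamma_v$ acting through the retraction. The image of $\Gamma_e$ is contained in the normalizer of $G_e$ in $G_v$, an infinite cyclic group. We let this group act on $Y_e=\R$ by translations, and we choose any equivariant map $Y_e\to Y_v$.

\subsection*{Cyclic vertices}

Let $u$ be a cyclic vertex, with $G_u=\langle c\rangle$ and incident edges $e_1,\dots,e_k$. The group $\Gamma_u$ centralizes $c$ and permutes the spaces $Y_i=Y_{e_i}$. We have to find a single space receiving them all, although a twist may act trivially on one of them and as a power of $c$ on another.

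Choose $m>0$ so that $c^m$ fixes every $e_i$. The quotient $Y_i/\langle c^m\rangle$ is a compact ENR homotopy equivalent to a circle. There are therefore a proper map $h_i:Y_i\to\R$ with $h_i(c^my)=h_i(y)+1$, an equivariant map $\ell_i:\R\to Y_i$, and an equivariant homotopy $\kappa_t$ from the identity of $Y_i$ to $\ell_i\circ h_i$. This homotopy changes $h_i$ by a bounded amount.

Let $Y_i^-=Y_i\cup\{-\infty\}$ be obtained by adding the end where $h_i\to-\infty$. It is the limit of $c^{-mn}y$ as $n\to\infty$, so $\Gamma_u$ permutes the spaces $Y_i^-$. We define
$$Y_u=\Bigl(\prod_{i=1}^kY_i^-\Bigr)\setminus\{(-\infty,\dots,-\infty)\}.$$
The group $\Gamma_u$ acts on $Y_u$. We embed $Y_i$ into $Y_u$ by setting all other coordinates equal to $-\infty$. This embedding is $\Gamma_{e_i}$-equivariant.

\begin{lem}
The space $Y_u$ is a contractible ENR, and $G_u$ acts on it properly and cocompactly.
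\end{lem}

\begin{proof}
The function $h=\max_ih_i$ is finite and continuous on $Y_u$. It is proper, because the subsets $\{-\infty\le h_i\le a\}$ of $Y_i^-$ are compact. Since $h(c^my)=h(y)+1$, the action is proper and cocompact.

For $a\in\R$, define $r_a:Y_i^-\to Y_i$ by
$$r_a(y)=\begin{cases}
y&\text{if }h_i(y)\ge a+1,\\
\kappa_{a+1-h_i(y)}(y)&\text{if }a\le h_i(y)\le a+1,\\
\ell_i(a)&\text{if }h_i(y)\le a.
\end{cases}$$
These maps depend continuously on $a$, and converge to the identity as $a\to-\infty$. Applying them to all coordinates, we see that the complement of $\prod Y_i$ in $Y_u$ is a $Z$-set. Thus $Y_u$ is a contractible ANR. It is clearly locally compact and finite-dimensional.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ENR}]
Form a tree of spaces $Y$ by attaching the cylinders $Y_e\times[0,1]$ to the spaces $Y_v$, using the maps defined above. The group $\Gamma$ acts on $Y$, and $G$ acts freely and properly. The space $Y$ is contractible, because $T$ and all vertex and edge spaces are. The quotient $Y/G$ is obtained from finitely many compact ENRs $Y_v/G_v$ by attaching cylinders over compact ENRs $Y_e/G_e$, so it is a compact ENR. The group $\Phi=\Gamma/G$ is realized on it.
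\end{proof}

\section{From ENRs to manifolds}

If $G$ is a torsion-free hyperbolic group, $\Out(G)$ has a finite index subgroup with a finite classifying space \cite{GL}. Theorem \ref{manifold} therefore follows from Proposition \ref{ENR} and the next result.

\begin{prop}\label{thicken}
Let $\Phi$ be a group with a finite classifying space, acting on a compact connected ENR $K$. The action extends to a compact topological manifold with boundary $N\supset K$, such that the inclusion is a homotopy equivalence.
\end{prop}

The idea is to thicken only where the action is proper. It is borrowed from Farrell--Lafont \cite{FL}, who use it for group boundaries. We need two known results.

$\bullet$ Every compact ENR has an embedding into some $\R^n$, with $n\ge6$, for which it has a mapping cylinder neighborhood. This neighborhood is a compact manifold with boundary (Miller, Quinn; see \cite[section 3.1]{Qui}).

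$\bullet$ Say that a compact ANR $W$ is a \emph{$Z$-compactification} of an open subset $W^\circ$ if $\bo W=W\setminus W^\circ$ is a $Z$-set. If two $Z$-compactifications of open $n$-manifolds, $n\ge5$, are glued by a homeomorphism of their boundaries, the result is a closed $n$-manifold (Ancel--Guilbault \cite{AG}).

\begin{proof}[Proof of Proposition \ref{thicken}]
There are three steps.

\smallskip
\emph{$\bullet$ First step: adding a proper part.}

Let $X$ be the universal cover of a finite $K(\Phi,1)$. The space $(K\times X)/\Phi$ is a compact ENR. Take a mapping cylinder neighborhood, lift it to the covering with group $\Phi$, and multiply by $[0,\infty)$. We obtain a connected manifold with boundary $\NN$, with an action of $\Phi$ and a proper equivariant retraction $q:\NN\to K\times X\times[0,\infty)$. There is a strong deformation retraction $r_t$ from the identity of $\NN$ to $q$, with $q\circ r_t=q$.

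Let $\widehat X$ be the one-point compactification of $X\times[0,\infty)$, and identify $K$ with $K\times\{\infty\}$. Let $W=\NN\sqcup K$, and extend $q$ by the identity to a retraction $q:W\to K\times\widehat X$. Give $W$ the topology generated by the open subsets of $\NN$ and the preimages by $q$ of open sets. It is a compact metrizable finite-dimensional space on which $\Phi$ acts. The homotopy $r_t$ extends continuously to $W$. Since $\widehat X$ deformation retracts to $\infty$, the inclusion $K\to W$ is a homotopy equivalence.

\smallskip
\emph{$\bullet$ Second step: $W$ is a $Z$-compactification of the interior $W^\circ$ of $\NN$.}

Let $c_s$ be a contraction of $X$ to a point $x_0$, and let $\beta:X\to[0,\infty)$ be continuous and proper. Define $\tau(x,t)=t+\beta(x)$ and $\tau(\infty)=\infty$. The sets $\{\tau\ge R\}$ form a basis of neighborhoods of $\infty$ in $\widehat X$. For $R\ge1$, define $\varphi_R:\widehat X\to X\times[0,\infty)$ by
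$$\varphi_R(x,t)=\begin{cases}
(x,t)&\text{if }\tau\le R,\\
(x,\ t+(\tau-R)(R-t))&\text{if }R\le\tau\le R+1,\\
(c_{\tau-R-1}(x),\ R)&\text{if }R+1\le\tau\le R+2,
\end{cases}$$
and $\varphi_R=(x_0,R)$ where $\tau\ge R+2$. It sends $\{\tau\ge R\}$ into itself.

View $\tau$ as a function on $W$ by means of $q$. Define $\psi_R:W\to\NN$ as the identity where $\tau\le R-1$, as $r_{\tau-R+1}$ where $R-1\le\tau\le R$, and as $(\mathrm{id}\times\varphi_R)\circ q$ where $\tau\ge R$. These maps depend continuously on $R$. If $U\subset K$ is open and $R>a$, then $\psi_R$ sends $q^{-1}(U\times\{\tau>a\})$ into itself. It follows that $\psi_R$ converges to the identity as $R\to\infty$.

Thus $K$ is a $Z$-set in $W$, and $W$ is an ANR. Now compose $\psi_R$ with a push along a collar of $\bo\NN$, whose size goes to $0$ near $K$ and as $R\to\infty$. This shows that $\bo W=K\cup\bo\NN$ is a $Z$-set.

\smallskip
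\emph{$\bullet$ Third step: making the boundary a manifold.}

Let $W'$ be obtained from $W\times[-1,1]$ by collapsing $\{w\}\times[-1,1]$ to a point for each $w\in\bo W$. The group $\Phi$ acts on $W'$, and $W'$ deformation retracts onto $W\times\{0\}$. The complement $\Delta$ of $W^\circ\times(-1,1)$ in $W'$ is the double of $W$ along $\bo W$. It is a closed manifold by \cite{AG}.

We may identify $W'$ with $\{(w,s)\in W\times\R\mid|s|\le d(w,\bo W)\}$. Let $H_t$ push $W$ off $\bo W$. Send $(w,s)$ to $(H_tw,s')$, where $s'$ is the point closest to $s$ with $|s'|\le(1-t)\,d(H_tw,\bo W)$. This homotopy shows that $\Delta$ is a $Z$-set in $W'$.

We define $N$ by attaching a collar $\Delta\times[0,1]$ to $W'$ along $\Delta\times\{0\}$. The action extends to $N$, and $K\to N$ is a homotopy equivalence. It remains to see that $N$ is a manifold near $\Delta\times\{0\}$. For this, take the connected sum of two copies of $W'$ at interior points, and glue it to $\Delta\times[0,1]$ along $\Delta\sqcup\Delta$. The result is a closed manifold by \cite{AG}, and it coincides with $N$ near $\Delta\times\{0\}$.
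\end{proof}

\section{An obstruction}

In this section we prove Theorem \ref{obstruction}. Let $G=P*\langle t\rangle$, with $P$ nontrivial, so that $G$ has trivial center. We assume that $\Aut(G)$ acts on the universal cover $Y$ of a compact ANR with fundamental group $G$, extending the action of $G$.

We only use the twists $\alpha_z$, for $z\in P$, which equal the identity on $P$ and send $t$ to $tz$. They satisfy $\alpha_a\alpha_z=\alpha_{az}$. The point is that each $y\in Y$ determines a Lipschitz map from $P$ to itself, much as a triple of boundary points determines a quasi-isometric section in \cite{Mos}. Paths in $Y$ then contract loops in $P$.

Fix a finite symmetric generating set $S$ of $P$, and equip $P$ and $G$ with the word metrics given by $S$ and $S\cup\{t^{\pm1}\}$. For $g\in G$, let $\pi(g)\in P$ be the part of the reduced form of $g$ which precedes the first letter $t^{\pm1}$ (so $\pi(g)=g$ if $g\in P$). The map $\pi$ is $1$-Lipschitz. Twists preserve reduced forms, so $\pi(\alpha_z(g))$ equals $\pi(g)z^{-1}$ if this first letter is $t^{-1}$, and $\pi(g)$ otherwise.

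Let $D\subset Y$ be a relatively compact open set with $GD=Y$. For $g\in G$ and $z\in P$, define
$$D(g,z)=g\,\alpha_z^{-1}D\subset Y,\qquad p(g,z)=\pi(\alpha_z(g))\in P.$$
For each $z$, the sets $D(g,z)$ cover $Y$.

\begin{lem}\label{Lip}
There is a constant $L\ge1$ with the following property. If $z'=az$ with $a\in S\cup\{1\}$, and $D(g,z)$ meets $D(g',z')$, then $d(p(g,z),p(g',z'))\le L$.
\end{lem}

\begin{proof}
Applying $\alpha_zg^{-1}$, we see that $D$ meets $h\,\alpha_a^{-1}D$, where $h=\alpha_z(g^{-1}g')\in G$. By properness, $h$ belongs to a fixed finite set. Thus $\pi(\alpha_z(g))$ and $\pi(\alpha_z(g'))$ are a bounded distance apart. Finally, $p(g',z')=\pi(\alpha_a(\alpha_z(g')))$ is within $1$ of $\pi(\alpha_z(g'))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Consider a loop of length $n$ in the Cayley graph of $P$, with vertices $w_i$ for $i\in\Z/n$. Let $z_i=w_i^{-1}$, so that $z_{i+1}\in Sz_i$. Fix $y\in Y$, and choose $g_i$ with $y\in D(g_i,z_i)$. For $k$ large, the reduced form of each $t^kg_i$ starts with $t$, and that of each $t^{-k}g_i$ starts with $t^{-1}$. Therefore
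$$p(t^{-k}g_i,z_i)=w_i,\qquad p(t^kg_i,z_i)=1.$$

Join $t^{-k}y$ to $t^ky$ by a path in $Y$. Cut it into consecutive pieces $J_1,\dots,J_m$, so small that for all $i$ and $j$ there is $g_{i,j}$ with $J_j\subset D(g_{i,j},z_i)$. Let $g_{i,0}=t^{-k}g_i$ and $g_{i,m+1}=t^kg_i$, and define $p_{i,j}=p(g_{i,j},z_i)$. By Lemma \ref{Lip}, the point $p_{i,j}$ is within $L$ of $p_{i+1,j}$ and of $p_{i,j+1}$. We have thus contracted the loop through polygons with $n$ sides, all of length $\le L$.

This solves the word problem. Let $B_L$ be the ball of radius $L$ in $P$. Consider the finite graph with vertex set $(B_L)^{\Z/n}$, where $(u_i)$ is joined to $(u'_i)$ if there are $v_i\in B_L$ with $u'_i=v_i^{-1}u_iv_{i+1}$ for all $i$. For every $n$, this graph may be computed from one finite table, listing the relations of length $4$ between elements of $B_L$. The conjugacy class of $u_1\cdots u_n$ is constant on each component. By the above, a word of length $n$ in the generators is trivial in $P$ if and only if the corresponding vertex lies in the component of $(1,\dots,1)$.
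\end{proof}

\begin{rem}
Asphericity played no role in this proof. We only used that $Y$ is path connected, and that the action of $G$ is proper and cocompact.
\end{rem}

\end{document}
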